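\documentclass[reqno,11pt]{amsart}
\usepackage[letterpaper,hmargin=1.25in,vmargin=0.9in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[unicode]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\vol}{vol}
\newcommand{\lay}[1]{\mathcal S_m(#1)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Polars of higher-order difference bodies]{A note on polars of higher-order difference bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the minimum of $\vol_n(K)^m\vol_{nm}(D^m(K)^\circ)$, where $D^m(K)$ is Schneider's $m$th-order difference body, in every dimension $n$ and for all sufficiently large $m$. The minimizers are the simplices. Among $o$-symmetric bodies, only the cross-polytopes are minimizers. The proof combines a body with $m+1$ layers, a formula for the volume of its polar, a comparison of beta and exponential variables, and the Mahler theorems. For arbitrary $m$, we show that simplices are strict local minimizers, in a neighborhood independent of $m$, and that they give the minimum up to a factor $c^n$, with $c$ an absolute constant.
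\end{abstract}
\maketitle

\section{Introduction}

By a convex body in $\R^n$ we mean a convex compact set that has interior points. We assume $n\ge2$ and $m\ge1$, and write $\vol_d$ for $d$-dimensional volume and $h_K$ for the support function of $K$. If $0\in\interior K$, the polar of $K$ is $K^\circ=\{y:h_K(y)\le1\}$. Schneider \cite{Schneider1970} introduced the $m$th-order difference body
$$D^m(K)=\{(x_1,\ldots,x_m)\in(\R^n)^m:K\cap(K+x_1)\cap\cdots\cap(K+x_m)\ne\varnothing\},$$
so that $D^1(K)=K-K$. Put
$$P_m(K)=\vol_n(K)^m\,\vol_{nm}(D^m(K)^\circ).$$
This quantity is an affine invariant of $K$. Haddad, Langharst, Livshyts, and Putterman \cite{HLLP} proved that ellipsoids maximize it, and they raised the problem of bounding it from below \cite[Section~3.3]{HLLP}.

We use the general Mahler theorem, proved in the manuscript \cite{OpenAIGeneral}. Let $s(K)$ be the Santal\'o point, which minimizes $\vol_n((K-z)^\circ)$ over $z\in\interior K$. The theorem states that
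\begin{equation}\label{eq:gm}
 M(K):=\frac{(n!)^2}{(n+1)^{n+1}}\,\vol_n(K)\vol_n((K-s(K))^\circ)\ge1,
\end{equation}
with equality only for simplices. From it we obtain the sharp lower bound for $P_m$ in all but finitely many orders.

\begin{theorem}\label{thm:main}
For every $n\ge2$ there is a number $m_0(n)$ with the following property. If $m\ge m_0(n)$, then each convex body $K\subset\R^n$ satisfies
\begin{equation}\label{eq:main}
 \vol_n(K)^m\,\vol_{nm}(D^m(K)^\circ)\ge p_{n,m}:=\frac{(nm+m)!}{(nm)!\,(n!)^m\,(m!)^{n+1}},
\end{equation}
and simplices are the only bodies attaining equality.
\end{theorem}

For $m=1$ the constant is $(n+1)/n!$, and \eqref{eq:main} is Makai's conjecture \cite{Makai}. Lian and Xue \cite{LianXue} recently deduced this case from the symmetric Mahler theorem \cite{OpenAISymmetric}. For $m\ge2$, the bound indicated in \cite{HLLP} combines the Bourgain--Milman inequality with Schneider's upper bound for $\vol_{nm}(D^m(K))$. For fixed $n$, it misses \eqref{eq:main} by a factor exponential in $m$. Our threshold $m_0(n)$ comes from compactness and is not explicit, and we do not prove \eqref{eq:main} for all bodies when $2\le m<m_0(n)$.

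The proof extends the two-layer construction of \cite{LianXue} to $m+1$ layers. The polar of the resulting body is fibered over a dilate of $-D^m(K)^\circ$, and it is also a section of a product of $m+1$ cones. The second description shows that $P_m(K)/p_{n,m}$ equals $M(K)^m$ up to a factor whose lower bound does not depend on $m$. This settles the bodies far from a simplex. For a simplex, the polar is a product of simplices. This structure yields a comparison, valid in every order, which settles the remaining bodies.

Section~\ref{sec:orders} records what the argument gives for arbitrary $m$. Section~\ref{sec:symmetric} treats $o$-symmetric bodies, that is, bodies with $K=-K$. There all Hanner polytopes are minimizers for $m=1$, but only the cross-polytope remains one for large $m$.

\section{From Mahler to higher orders}

Write $N=n+1$ and $k=m+1$. For a convex body $K\subset\R^n$, consider the following layers in $(\R^N)^m$:
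$$K_0=\{(-v,\ldots,-v):v\in K\times\{1\}\},\qquad K_a=\{(0,\ldots,v,\ldots,0):v\in K\times\{1\}\},$$
where $1\le a\le m$ and $v$ occupies the $a$th place. Put
$$\lay K=\conv(K_0\cup\cdots\cup K_m),\qquad C(K)=\{(y,t)\in\R^n\times\R:h_K(y)\le t\}.$$
For $m=1$, the body $\lay K$ is the Rogers--Shephard body \cite{RogersShephard1958} used in \cite{LianXue}. Related higher-order constructions are studied by Fry\v s and Kotrbat\'y \cite{FrysKotrbaty}.

Given $y=(y_1,\ldots,y_m)\in(\R^n)^m$, we always set $y_0=-(y_1+\cdots+y_m)$ and
$$H_K(y)=\sum_{a=0}^mh_K(y_a).$$
Since $D^m(K)=\{(x_0-x_1,\ldots,x_0-x_m):x_0,\ldots,x_m\in K\}$, we have $H_K(y)=h_{D^m(K)}(-y)$. Consequently,
\begin{equation}\label{eq:exp}
 (nm)!\,\vol_{nm}(D^m(K)^\circ)=\int e^{-H_K(y)}\,dy.
\end{equation}
We denote by $f^{*k}$ the $k$-fold convolution of $f$.

\begin{lemma}\label{lem:polar}
Every convex body $K\subset\R^n$ satisfies
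\begin{equation}\label{eq:polar}
 \vol_{Nm}(\lay K^\circ)=\mathbf1_{C(K)}^{*k}(0,k)=\frac{k^{Nm}(nm)!}{(Nm)!}\,\vol_{nm}(D^m(K)^\circ).
\end{equation}
\end{lemma}

\begin{proof}
Take $z=((y_1,s_1),\ldots,(y_m,s_m))$ and put $s_0=-(s_1+\cdots+s_m)$. The maximum of $\langle\cdot,z\rangle$ on $K_a$ is $h_K(y_a)+s_a$, for $0\le a\le m$. With $t_a=1-s_a$, the polar is therefore described by
$$(y_a,t_a)\in C(K)\quad(0\le a\le m),\qquad \sum_{a=0}^m(y_a,t_a)=(0,k).$$
This gives the first equality. For fixed $y$ with $H_K(y)\le k$, the admissible points $(t_1,\ldots,t_m)$ form a simplex of volume $(k-H_K(y))^m/m!$. Polar coordinates give
$$\frac1{m!}\int(k-H_K(y))_+^m\,dy=\frac{k^{Nm}}{m!}\,\vol_{nm}(D^m(K)^\circ)\int_0^1nm\,r^{nm-1}(1-r)^m\,dr,$$
and the last integral equals $(nm)!\,m!/(Nm)!$.
\end{proof}

The middle term of \eqref{eq:polar} is, up to normalization, the density of a sum of independent random vectors. Barvinok and Hartigan \cite{BarvinokHartigan} use such a representation for volumes of polytopes, and Klartag \cite{Klartag} uses exponential densities on cones to relate volume products to isotropic constants. Recall that the isotropic constant of a convex body $Q\subset\R^n$ is defined by
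$$L_Q^n=\frac{\sqrt{\det\Cov(Q)}}{\vol_n(Q)},$$
where $\Cov(Q)$ is the covariance matrix of the uniform distribution on $Q$. Let $\Delta$ denote an $n$-simplex.

\begin{lemma}\label{lem:global}
We have $P_m(\Delta)=p_{n,m}$. Moreover, if $s(K)=0$, then
\begin{equation}\label{eq:global}
 e^{-N/2}\left(\frac{L_\Delta}{L_{K^\circ}}\right)^nM(K)^m\le\frac{P_m(K)}{p_{n,m}}\le(e\sqrt k)^NM(K)^m.
\end{equation}
\end{lemma}

\begin{proof}
The section of $C(K)$ at height $t>0$ is $tK^\circ$. Hence
$$\rho(y,t)=Z^{-1}e^{-Nt}\,\mathbf1_{C(K)}(y,t),\qquad Z=\frac{n!\vol_n(K^\circ)}{N^N},$$
is a log-concave probability density, and $n!\vol_n(K)Z=M(K)$. Since
$$\rho^{*k}(0,k)=Z^{-k}e^{-Nk}\,\mathbf1_{C(K)}^{*k}(0,k),$$
Lemma~\ref{lem:polar} can be rewritten as
\begin{equation}\label{eq:factor}
 \frac{P_m(K)}{p_{n,m}}=M(K)^m\,\frac{Z\rho^{*k}(0,k)}{\gamma_k^N},\qquad \gamma_k=\frac{k^me^{-k}}{m!}.
\end{equation}

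A random vector with density $\rho$ has the form $(TU,T)$, where $U$ is uniform on $K^\circ$ and $T$ is independent of $U$, with density proportional to $t^ne^{-Nt}$. The condition $s(K)=0$ means that $\E U=0$; see \cite[Section~10.5]{SchneiderBook}. Thus $\rho$ has barycenter $(0,1)$. Its covariance matrix $\Sigma$ is block diagonal, with blocks $(\E T^2)\Cov(K^\circ)$ and $\operatorname{Var}T$. It follows that $\sqrt{\det\Sigma}/Z$ is $L_{K^\circ}^n$ times a number depending only on $n$.

Suppose that $K$ is a simplex, and let $w_0,\ldots,w_n$ be the vertices of $K^\circ$. Then $\rho$ is the image of the density $e^{-\sum u_j}$ on $\R_+^N$ under the map $u\mapsto N^{-1}\sum_ju_j(w_j,1)$. This map has determinant $\pm Z$ and sends $(k,\ldots,k)$ to $(0,k)$. A sum of $k$ independent standard exponential variables has density $\gamma_k$ at the point $k$. Hence $Z\rho^{*k}(0,k)=\gamma_k^N$, and \eqref{eq:factor} gives $P_m(\Delta)=p_{n,m}$. Also $\sqrt{\det\Sigma}=Z$ in this case, so for general $K$,
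$$\frac{Z}{\sqrt{\det\Sigma}}=\left(\frac{L_\Delta}{L_{K^\circ}}\right)^n.$$

The density $f=\rho^{*k}$ is log-concave, with barycenter $(0,k)$ and covariance matrix $k\Sigma$. By Jensen's inequality, and because the Gaussian has the largest entropy for a given covariance,
$$f(0,k)\ge\exp\int f\log f\ge(2\pi ek)^{-N/2}(\det\Sigma)^{-1/2}.$$
On the other hand, $f\le\sup\rho=1/Z$. Stirling's bounds give $(e\sqrt k)^{-1}\le\gamma_k\le(2\pi k)^{-1/2}$. Inserting these estimates into \eqref{eq:factor} proves \eqref{eq:global}.
\end{proof}

The lower bound in \eqref{eq:global} is too weak when $M(K)$ is close to $1$, so we need a second estimate. For a convex body $B$ with $0\in\interior B$, let $\mu_B$ be the probability measure with density
$$\varrho_B(y)=\frac{e^{-h_B(y)}}{n!\vol_n(B^\circ)},\qquad\text{and put}\qquad\tau(K,B)=\int(h_K-h_B)\,d\mu_B.$$
Let $(Y_1,\ldots,Y_m)$ be a random vector with density proportional to $e^{-H_B}$, and put $Y_0=-(Y_1+\cdots+Y_m)$. Permutations of $y_0,\ldots,y_m$ preserve both $H_B$ and Lebesgue measure, so $Y_0,\ldots,Y_m$ have the same law. Therefore \eqref{eq:exp} and Jensen's inequality give
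\begin{equation}\label{eq:jensen}
 \log\frac{P_m(K)}{P_m(B)}\ge m\log\frac{\vol_n(K)}{\vol_n(B)}-k\,\E(h_K-h_B)(Y_0).
\end{equation}
When $B$ is a simplex, the law of $Y_0$ can be computed.

\begin{lemma}\label{lem:simplex}
Let $S$ be a simplex with centroid at the origin. For every convex body $K$ and every $m\ge1$,
$$\frac1m\log\frac{P_m(K)}{p_{n,m}}\ge\log\frac{\vol_n(K)}{\vol_n(S)}-\tau(K,S).$$
\end{lemma}

\begin{proof}
We apply \eqref{eq:jensen} with $B=S$. The vertices $w_0,\ldots,w_n$ of $S^\circ$ sum to zero. For $u\in\R^N$, put $y(u)=\sum_ju_jw_j$. The function $h_S$ is linear on each cone spanned by $n$ of the $w_j$, and $h_S(w_j)=1$. Hence
$$h_S(y(u))=\sum_ju_j-N\min_ju_j.$$
The map $u\mapsto(y(u),\min_ju_j)$ is a piecewise linear bijection from $\R_+^N$ onto $\R^n\times\R_+$, and the absolute value of its Jacobian is constant.

We lift each layer by one dimension. Let $T_1,\ldots,T_m$ be exponential variables of rate $N$, independent of each other and of $(Y_1,\ldots,Y_m)$. Let $u^a\in\R_+^N$ correspond to $(Y_a,T_a)$ under the bijection, and put $r=u^1+\cdots+u^m$. Then $Y_0=y(-r)$, and
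$$h_S(Y_0)=N\max_jr_j-\sum_jr_j,\qquad h_S(Y_a)+NT_a=\sum_ju^a_j\quad(1\le a\le m).$$
Adding these identities shows that $(u^1,\ldots,u^m)$ has density proportional to $e^{-N\max_jr_j}$ on $\R_+^{Nm}$. Therefore $r$ has density proportional to $e^{-N\max_jr_j}\prod_jr_j^{m-1}$ on $\R_+^N$.

Let $R=\max_jr_j$, attained at the index $J$, and put $\beta_j=1-r_j/R$ for $j\ne J$. The index $J$ is uniformly distributed. Given $J$, the variables $R$ and $\beta_j$ are independent. Each $\beta_j$ has density $m(1-\beta)^{m-1}$ on $[0,1]$, and $R$ has density proportional to $R^{Nm-1}e^{-NR}$, so $\E R=m$. Since $Y_0=R\sum_{j\ne J}\beta_jw_j$, we obtain
$$k\,\E h_K(Y_0)=m\,\E h_K\Bigl(\sum_{j\ne J}k\beta_jw_j\Bigr).$$

Let $G_0,\ldots,G_n$ be further independent variables, with the gamma density $g^me^{-g}/m!$ and hence with mean $k$. By the classical relation between beta and gamma variables, given $J$, the products $\beta_jG_j$ are independent standard exponential variables. Thus $\sum_{j\ne J}\beta_jG_jw_j$ has law $\mu_S$. Its conditional expectation, given $J$ and the $\beta_j$, is $\sum_{j\ne J}k\beta_jw_j$. The convexity of $h_K$ now yields
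$$k\,\E h_K(Y_0)\le m\int h_K\,d\mu_S.$$
For $K=S$ this is an equality, because $h_S$ is linear on the cone spanned by the $w_j$ with $j\ne J$. Hence $k\,\E(h_K-h_S)(Y_0)\le m\,\tau(K,S)$, and \eqref{eq:jensen} completes the proof.
\end{proof}

To first order, the lower bound in Lemma~\ref{lem:simplex} is the logarithm of a ratio of volume products.

\begin{lemma}\label{lem:second}
If $0\in\interior B$ and $B\subset K\subset(1+\varepsilon)B$, then $0\le\tau(K,B)\le n\varepsilon$ and
$$\log\frac{\vol_n(K)}{\vol_n(B)}-\tau(K,B)\ge\log\frac{\vol_n(K)\vol_n(K^\circ)}{\vol_n(B)\vol_n(B^\circ)}-\frac{n(n+1)}2\,\varepsilon^2.$$
\end{lemma}

\begin{proof}
The function $\psi=h_K-h_B$ satisfies $0\le\psi\le\varepsilon h_B$. Under $\mu_B$, the first two moments of $h_B$ are $n$ and $n(n+1)$. This proves the first assertion and gives
$$\frac{\vol_n(K^\circ)}{\vol_n(B^\circ)}=\int e^{-\psi}\,d\mu_B\le1-\tau(K,B)+\frac{n(n+1)}2\,\varepsilon^2.$$
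Take logarithms and use $\log(1+x)\le x$.
\end{proof}

Write $\delta(K)=d_{\mathrm{BM}}(K,\Delta)-1$. Thus $1+\delta(K)$ is the least $\lambda$ for which $K$ lies between a simplex $S$ and a translate of $\lambda S$. Kim and Reisner \cite{KimReisner} proved that there is an $a_n>0$ such that
\begin{equation}\label{eq:kr}
 M(K)\ge1+a_n\delta(K)
\end{equation}
whenever $\delta(K)$ is sufficiently small, depending on $n$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Simplices give equality by Lemma~\ref{lem:global}. Let $K$ be any other convex body, and put $\delta=\delta(K)>0$. Choose a simplex $S\subset K$ such that $K$ lies in a translate of $(1+\delta)S$, and place the origin at the centroid of $S$. In the barycentric coordinates $\lambda_j$ of $S$, this translate is given by $\lambda_j\ge-\delta_j$, where $\delta_j\ge0$ and $\sum_j\delta_j=\delta$. Hence $K\subset(1+N\delta)S$. Since $\vol_n(K^\circ)\ge\vol_n((K-s(K))^\circ)$, Lemmas~\ref{lem:simplex} and~\ref{lem:second} give
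$$\frac1m\log\frac{P_m(K)}{p_{n,m}}\ge\log M(K)-\frac{n(n+1)^3}2\,\delta^2.$$
By \eqref{eq:kr}, there is a $\delta_n>0$, depending only on $n$, such that
\begin{equation}\label{eq:local}
 P_m(K)\ge e^{a_nm\delta/2}\,p_{n,m}\qquad(\delta\le\delta_n,\ m\ge1).
\end{equation}

It remains to consider $\delta\ge\delta_n$. The affine classes of these bodies form a compact space, on which $M(K)$ and $L_{(K-s(K))^\circ}$ are continuous. By \eqref{eq:gm} and its equality case, $M(K)\ge M_n$ on this space, for some $M_n>1$. Lemma~\ref{lem:global} therefore gives $P_m(K)\ge b_nM_n^m\,p_{n,m}$ for some $b_n>0$. Any $m_0(n)$ with $b_nM_n^{m_0(n)}>1$ has the required property.
\end{proof}

\section{Arbitrary orders}\label{sec:orders}

The estimate \eqref{eq:local} was obtained without \eqref{eq:gm} and without any restriction on $m$. We state it separately.

\begin{corollary}[Uniform local minimality]\label{cor:local}
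For each $n$ there are $a_n,\delta_n>0$ such that
$$P_m(K)\ge e^{a_nm\delta(K)/2}\,p_{n,m}$$
for all $m\ge1$ and all convex bodies $K\subset\R^n$ with $\delta(K)\le\delta_n$.
\end{corollary}

For general bodies, the loss in \eqref{eq:main} is at most exponential in $n$, whatever the order.

\begin{corollary}\label{cor:all}
There is an absolute constant $c>0$ such that, for all $n$ and $m$ and all convex bodies $K\subset\R^n$,
$$P_m(K)\ge c^nM(K)^m\,p_{n,m}\ge c^n\,p_{n,m}.$$
\end{corollary}

\begin{proof}
Isotropic constants are at least $(2\pi e)^{-1/2}$, and Klartag and Lehec \cite{KlartagLehec} proved that they are bounded above by an absolute constant. Combine this with \eqref{eq:global} and \eqref{eq:gm}.
\end{proof}

\begin{remark}
The manuscript \cite{OpenAISlicing} proves that $L_Q\le L_\Delta$ for every convex body $Q$. With this result, the factor $c^n$ can be replaced by $e^{-(n+1)/2}$. In particular, \eqref{eq:main} holds for $K$ as soon as $m\log M(K)\ge(n+1)/2$.
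\end{remark}

\begin{remark}
By \eqref{eq:global}, we have $(P_m(K)/p_{n,m})^{1/m}\to M(K)$ as $m\to\infty$. Hence \eqref{eq:main}, for infinitely many $m$, implies $M(K)\ge1$. The family \eqref{eq:main} thus runs from Makai's inequality to Mahler's, and any proof of Theorem~\ref{thm:main} also proves the inequality in \eqref{eq:gm}.
\end{remark}

\section{Symmetric bodies}\label{sec:symmetric}

Hanner polytopes are the bodies built from $o$-symmetric segments by Cartesian products and $\ell_1$-sums. The class is closed under polarity and contains the cross-polytope $B_1^n$. For an $o$-symmetric convex body $K$, put $\mathcal P(K)=\vol_n(K)\vol_n(K^\circ)$. The symmetric Mahler theorem \cite{OpenAISymmetric} states that $\mathcal P(K)\ge\mathcal P(B_1^n)$, with equality exactly for linear images of Hanner polytopes. Since $P_1(K)=2^{-n}\mathcal P(K)$, all these bodies minimize $P_1$ in the symmetric class.

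\begin{theorem}\label{thm:symmetric}
For every $n\ge2$ there is a number $m_1(n)$ such that, for $m\ge m_1(n)$, each $o$-symmetric convex body $K\subset\R^n$ satisfies
$$P_m(K)\ge P_m(B_1^n),$$
and the linear images of $B_1^n$ are the only bodies attaining equality.
\end{theorem}

The Hanner polytopes will be distinguished by the isotropic constants of their polars. Let $K\subset\R^d$ be $o$-symmetric, and let $\Sigma_K$ be the covariance matrix of $\varrho_K$. Polar coordinates give $\Sigma_K=(d+1)(d+2)\Cov(K^\circ)$, so
\begin{equation}\label{eq:cov}
 \frac{\sqrt{\det\Sigma_K}}{d!\vol_d(K^\circ)}=c_dL_{K^\circ}^d,\qquad c_d=\frac{((d+1)(d+2))^{d/2}}{d!}.
\end{equation}

\begin{lemma}\label{lem:hanner}
Every Hanner polytope $Q$ satisfies $L_Q\le12^{-1/2}$, and equality holds only if $Q$ is a parallelotope.
\end{lemma}

\begin{proof}
Let $Q\subset\R^d$ and $Q'\subset\R^{d'}$ be $o$-symmetric. The gauge of the $\ell_1$-sum $Q\oplus Q'$ is the sum of the two gauges. Hence the left side of \eqref{eq:cov} is multiplicative under $\ell_1$-sums of the polars, and
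$$L_{Q\oplus Q'}^{d+d'}=\frac{c_dc_{d'}}{c_{d+d'}}\,L_Q^dL_{Q'}^{d'},\qquad L_{Q\times Q'}^{d+d'}=L_Q^dL_{Q'}^{d'}.$$
For integers $x\ge1$, we have $2\log(c_x/c_{x-1})=\varphi(x)$, where $c_0=1$ and
$$\varphi(x)=\log(1+1/x)+x\log(1+2/x).$$
Here $\varphi(1)=\varphi(2)=\log6$. For real $x\ge2$, the inequality $\log(1+2/x)>2/(x+1)$ gives
$$\varphi'(x)=\log\Bigl(1+\frac2x\Bigr)-\frac2{x+2}-\frac1{x(x+1)}>\frac{x-2}{x(x+1)(x+2)}\ge0.$$
Therefore
$$2\log\frac{c_{d+d'}}{c_dc_{d'}}=\sum_{x=1}^{d'}\bigl(\varphi(d+x)-\varphi(x)\bigr)\ge0,$$
with equality only for $d=d'=1$. A segment has isotropic constant $12^{-1/2}$, and the $\ell_1$-sum of two segments is a parallelogram. Induction on the dimension finishes the proof.
\end{proof}

We also need the local central limit theorem along convergent sequences.

\begin{lemma}\label{lem:clt}
Let $K_i\to K$ be $o$-symmetric convex bodies in $\R^n$, and let $k_i\to\infty$. Then
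$$(2\pi k_i)^{n/2}\,\varrho_{K_i}^{*k_i}(0)\longrightarrow(\det\Sigma_K)^{-1/2}.$$
\end{lemma}

\begin{proof}
The densities $\varrho_{K_i}$ are even, their third absolute moments are bounded, and $\Sigma_{K_i}\to\Sigma_K$. By Lyapunov's central limit theorem, the distributions with densities
$$f_i(y)=k_i^{n/2}\varrho_{K_i}^{*k_i}(\sqrt{k_i}\,y)$$
converge weakly to the centered Gaussian with covariance $\Sigma_K$. The $f_i$ are log-concave, so they converge to its density almost everywhere \cite[Proposition~2]{CuleSamworth}. The functions $-\log f_i$ are finite and convex, and convergence of such functions on a dense set implies convergence everywhere \cite[Theorem~10.8]{Rockafellar}. Evaluate at $y=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:symmetric}]
Write $B=B_1^n$. If the assertion fails, there are orders $m_i\to\infty$ and $o$-symmetric bodies $K_i$, none a linear image of $B$, with $P_{m_i}(K_i)\le P_{m_i}(B)$. Put $k_i=m_i+1$. By John's theorem and Blaschke's selection theorem, we may assume that $K_i$ converges to a convex body $K$.

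Formula \eqref{eq:exp} can be written as
$$(nm)!\,P_m(K)=(n!\,\mathcal P(K))^m\;n!\vol_n(K^\circ)\,\varrho_K^{*k}(0).$$
Apply it to $K_i$ and to $B$. Lemma~\ref{lem:clt} and \eqref{eq:cov} give
$$\limsup_{i\to\infty}\left(\frac{\mathcal P(K_i)}{\mathcal P(B)}\right)^{m_i}\le\left(\frac{L_{K^\circ}}{L_{B^\circ}}\right)^n.$$
Since $\mathcal P(K_i)\ge\mathcal P(B)$, this forces both $\mathcal P(K)=\mathcal P(B)$ and $L_{K^\circ}\ge L_{B^\circ}=12^{-1/2}$. Thus $K^\circ$ is a linear image of a Hanner polytope, and by Lemma~\ref{lem:hanner} it is a parallelotope. Hence $\varepsilon_i=d_{\mathrm{BM}}(K_i,B)-1$ is positive and tends to zero. After linear transformations, $B\subset K_i\subset(1+\varepsilon_i)B$.

Kim \cite{Kim} proved that, for $o$-symmetric bodies sufficiently close to the Hanner polytopes, the excess of $\mathcal P$ over $\mathcal P(B)$ is at least a constant times the logarithm of the Banach--Mazur distance to the nearest one. There are only finitely many Hanner polytopes in $\R^n$ up to linear equivalence, so for large $i$ the one nearest to $K_i$ is $B$. Consequently, for some $a>0$ and all large $i$,
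$$\log\frac{\mathcal P(K_i)}{\mathcal P(B)}\ge a\varepsilon_i.$$

We now use \eqref{eq:jensen}. The vector $Y_0$ has density $\varrho_B(y)\varrho_B^{*m}(-y)/\varrho_B^{*k}(0)$. An even log-concave function is largest at the origin, so this density is at most $q_m\varrho_B(y)$, where
$$q_m=\frac{\varrho_B^{*m}(0)}{\varrho_B^{*k}(0)}\ge1.$$
Lemma~\ref{lem:clt} shows that $q_m\to1$. Since $h_{K_i}\ge h_B$, inequality \eqref{eq:jensen} and Lemma~\ref{lem:second} yield
\begin{align*}
 \frac1{m_i}\log\frac{P_{m_i}(K_i)}{P_{m_i}(B)}
 &\ge\log\frac{\vol_n(K_i)}{\vol_n(B)}-\frac{k_iq_{m_i}}{m_i}\,\tau(K_i,B)\\
 &\ge\varepsilon_i\left(a-\frac{n(n+1)}2\,\varepsilon_i-n\Bigl(\frac{k_iq_{m_i}}{m_i}-1\Bigr)\right).
\end{align*}
The last expression is positive for large $i$, which contradicts the choice of $K_i$.
\end{proof}

\end{document}
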